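\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb, enumerate}
\usepackage[margin=1in]{geometry}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\h}{\mathfrak h}
\newcommand{\dl}{\operatorname{dl}}
\newcommand{\inv}{^{-1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{introtransfer}{Theorem \ref{thm:transfer}}
\newtheorem*{introlog}{Theorem \ref{thm:log}}
\newtheorem*{intromain}{Theorem \ref{thm:main}}
\newtheorem*{intronil}{Corollary \ref{cor:nil}}
\newtheorem*{introgroup}{Corollary \ref{cor:group}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\title{The derived length of unit groups of Lie solvable algebras}
\author{Claude}
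\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The unit group of an associative algebra and its commutator Lie algebra each have a derived series. We show that there is an integer $m$, independent of $k$, such that every $\Z[1/m]$-algebra of Lie derived length $k$ has a unit group of derived length at most $k$. For nil algebras over $\Z[1/m]$, and for all radical algebras over $\Q$, the adjoint group and the Lie algebra have the same derived length. Over $\Q$ we obtain the corresponding statements for every outer commutator law. The main tool is a localization theorem, which allows identities involving inverses to be checked in a formal neighborhood of $1$.
\end{abstract}

\section{Introduction}
In \cite{Jen}, Jennings began the comparison of two structures attached to an associative ring $R$: its Lie ring, with bracket $[a,b]=ab-ba$, and its group of units $R^\times$, with commutator $(u,v)=u\inv v\inv uv$. When $R$ is a Jacobson radical ring, the relevant group is the adjoint group $1+R$. For nilpotency the comparison is exact. Gupta and Levin \cite{GL} proved that if $R$ is Lie nilpotent of class $k$, then $R^\times$ is nilpotent of class at most $k$. Du \cite{Du} confirmed Jennings' conjecture that the two classes agree for radical rings.

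For solvability, the basic invariant is the Lie derived series, together with the ideals it generates:
$$D_0:=R,\qquad D_{k+1}:=[D_k,D_k],\qquad I_k:=RD_kR.$$
We write $\dl_L(R)$ for the least $k$ with $D_k=0$, and $\dl(G)$ for the derived length of a group $G$. The counterparts of the two theorems above are the following questions. Is $\dl(R^\times)\leq \dl_L(R)$? Is $\dl(1+R)=\dl_L(R)$ when $R$ is radical?

Both answers are negative in characteristic two (Example \ref{ex:two}). Away from that prime, building on the structure theory of Lie solvable rings in \cite{ZS}, Smirnov \cite{Smi} proved the bound $\dl(R^\times)\leq 4\dl_L(R)+3$. Krasil'nikov \cite{Kra} and Sharma and Srivastava \cite{SS92} showed that a Lie metabelian ring has a metabelian unit group. In the other direction, Amberg and Sysak proved that a radical ring with solvable adjoint group is Lie solvable \cite{AS02}, and that it is Lie metabelian if the group is metabelian \cite{AS04}. For classes of modular group algebras, see \cite{Bag}, \cite{CS}. The exponential map answers both questions for nilpotent algebras over $\Q$, and for $\mathbb F_p$-algebras with $R^p=0$ \cite{Laz}; the latter condition confines the derived length to about $\log_2p$. To our knowledge, the general questions have remained open for derived length at least three, even in characteristic zero.

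In this paper we answer both questions affirmatively in characteristic zero. We also answer the first question, and the second for nil rings, in every characteristic outside a single finite set of primes.

The argument has three stages. In Section \ref{sec:loc} we prove a localization theorem for identities in the group algebra of a free group. It gives:

\begin{introtransfer}
Let $w$ be an outer commutator word, and let $R$ be a $\Q$-algebra.
\begin{enumerate}[(1)]
\item If $R$ is unital and satisfies the Lie law $w$, then $R^\times$ satisfies the group law $w$.
\item If $R$ is radical, then it satisfies the Lie law $w$ if and only if $1+R$ satisfies the group law $w$. In particular, $\dl(1+R)=\dl_L(R)$.
\end{enumerate}
\end{introtransfer}

The method of comparing noncommutative with commutative localization on the graded pieces of a commutator filtration is due to Kapranov \cite{K} and, for the lower central series ideals, to Jordan and Orem \cite{JO}. Those papers use the Ore condition, which fails for Lie solvable algebras. In its place we use substitutions that act on the graded pieces as power sums. This device is familiar from the work of Grishin and Shchigolev on T-spaces (see \cite{Shc}).

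In Section \ref{sec:log} we pass from the ideals $I_k$ to the subspaces $D_k$. The logarithm of a group commutator need not be a sum of Lie commutators (Example \ref{ex:forms}). We show that this obstruction disappears from the second step on.

\begin{introlog}
Let $R$ be a unital $\Q$-algebra whose commutator ideal is nilpotent, and let $G=R^\times$. Then $\log G^{(k)}\subset D_k$ for all $k\geq 2$.
\end{introlog}

Clearing denominators now gives the desired inequality for each fixed $k$ in almost every characteristic. In Section \ref{sec:uniform} we make the exceptional set independent of $k$. The point is that logarithms are only ever needed in the sections $I_k/I_{k+3}$, and these are nilpotent of bounded index. Our main result is:

\begin{intromain}
There is a positive integer $m$ such that, for every unital $\Z[1/m]$-algebra $R$ and every $k\geq 1$, we have $(R^\times)^{(k)}\subset 1+I_k$. In particular, $\dl(R^\times)\leq\dl_L(R)$.
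\end{intromain}

The inequality is sharp, as the following consequences show.

\begin{intronil}
If $R$ is a nil algebra over $\Z[1/m]$, then $\dl(1+R)=\dl_L(R)$.
\end{intronil}

\begin{introgroup}
Let $F$ be a field of characteristic $p\nmid m$, and let $P\neq 1$ be a finite $p$-group. Then $\dl((FP)^\times)=\dl_L(FP)$.
\end{introgroup}

\begin{rem}
We have not computed $m$, and we do not decide whether it can be taken to be $2$. In positive characteristic, we do not prove the inequality $\dl_L(R)\leq\dl(1+R)$ for radical rings that are not nil.
\end{rem}

\section{Preliminaries}
Algebras are associative, and are unital unless they are called radical, nil or nilpotent. In those cases $R^1$ denotes the algebra with a unit adjoined.

\subsection{Commutator laws and Lie ideals}
An \emph{outer commutator word} is a bracketing $w$ of $n\geq 2$ distinct letters. We write $w$ for the resulting Lie polynomial, and $w^\times$ for the resulting group word. The words
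$$\delta_1=[x_1,x_2],\qquad \delta_{k+1}=[\delta_k(x_1,\dots,x_{2^k}),\delta_k(x_{2^k+1},\dots,x_{2^{k+1}})]$$
define the derived series. For groups and for Lie algebras alike, each outer commutator law implies some $\delta_k$. The power series $w^\times(1+X_1,\dots,1+X_n)-1$ vanishes when any $X_s$ is set to zero, and its lowest term is $w(X_1,\dots,X_n)$.

If $W$ is a Lie ideal of $R$, then $RW=WR$ is the ideal it generates, so that $(RW)^e=RW^e$. The next lemma is Herstein's \cite{Her}.

\begin{lem}\label{lem:herstein}
We have $[I_{k+1},R]\subset D_k$ for all $k\geq0$.
\end{lem}
\begin{proof}
The set $H=\{t:[t,R]\subset D_k\}$ contains $D_k$. It is closed under multiplication, because $[tt',r]=[t,t'r]+[t',rt]$. Hence $[a,b]r=[a,br]-b[a,r]$ lies in $H$ for all $a,b\in D_k$ and $r\in R$.
\end{proof}

We use the following published results.

\begin{thm}\label{thm:known}\leavevmode
\begin{enumerate}[(1)]
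\item {\rm (\cite{SS85}; see also \cite{ZS})} For each $k$ there is an integer $e(k)$ such that, in any $\Z[1/6]$-algebra $R$ with $D_k=0$, the ideal generated by $[D_2,R]$ is nilpotent of index at most $e(k)$.
\item {\rm (Braun, Kemer and Razmyslov; see \cite{BR})} The Jacobson radical of a finitely generated PI algebra over a field is nilpotent.
\item {\rm (\cite{AS02})} A radical ring with solvable adjoint group is Lie solvable.
\item {\rm (Kaplansky and Levitzki; see \cite{Row})} A primitive PI algebra is simple and finite dimensional over its center. A nil algebra satisfying a monic polynomial identity is locally nilpotent.
\item {\rm (The Campbell--Hausdorff formula; see \cite{Laz})} Let $N$ be an algebra over $\Z[1/e!]$ with $N^e=0$. Then $\exp:N\to1+N$ and $\log:1+N\to N$ are inverse bijections. For each Lie subalgebra $\mathfrak l\subset N$, the set $\exp\mathfrak l$ is a subgroup, and $\log$ induces a homomorphism $\exp\mathfrak l\to\mathfrak l/[\mathfrak l,\mathfrak l]$. In particular, $(\exp\mathfrak l)'\subset\exp[\mathfrak l,\mathfrak l]$.
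\end{enumerate}
\end{thm}

\begin{cor}\label{cor:nilp}
A finitely generated Lie solvable $\Q$-algebra has a nilpotent commutator ideal.
\end{cor}
\begin{proof}
By (4), every primitive quotient is a field, since $\mathfrak{gl}_d$ is not solvable in characteristic zero for $d\geq2$. So $I_1$ lies in the Jacobson radical, and (2) applies.
\end{proof}

\subsection{The commutator filtration of a free group algebra}\label{sec:paths}
Let $F_n$ be the free group on $x_1,\dots,x_n$. We set
$$S:=\Q[F_n],\qquad A:=\Q\langle x_1,\dots,x_n\rangle\subset S,\qquad J:=I_1(S),\qquad J_A:=I_1(A).$$
Then $S/J=\OO(T)$, where $T\subset\mathbb A^n$ is the coordinate torus. We grade $A$ by giving each $X_s:=x_s-1$ degree one. Expansion in the $X_s$ defines a homomorphism $\phi\mapsto\widehat\phi$ from $S$ to the degree completion of $A$. The closure of a graded subspace $W$ in the completion is denoted by $\overline W$.

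A \emph{path} is a point $(p_0,\dots,p_r)$ of $(\mathbb A^n)^{r+1}$. Its \emph{edges} are the pairs $(p_{i-1},p_i)$, and an edge is \emph{degenerate} if $p_{i-1}=p_i$. Given a sequence $\mathbf c=(c_1,\dots,c_r)$ of commutators of the form $[x_s,x_t]$ with $s\neq t$, we define
$$\mu_{\mathbf c}:\OO(T^{r+1})\to J^r/J^{r+1},\qquad f_0\otimes\dots\otimes f_r\mapsto f_0c_1f_1\cdots c_rf_r.$$
The choice of lifts of the $f_i$ to $S$ does not matter. The images of the maps $\mu_{\mathbf c}$ span $J^r/J^{r+1}$, because the $[x_s,x_t]$ generate the ideal $J$.

Let $\Delta\subset\OO(T\times T)$ be the ideal of the diagonal. Each $f\in\Delta$ defines a function on paths,
$$z_f(p_0,\dots,p_r):=\sum_{i=1}^r f(p_{i-1},p_i).$$

\begin{lem}\label{lem:der}
For each $f\in\Delta$ there is a derivation $\partial_f:S\to J$ such that $\partial_f\mu_{\mathbf c}(h)=\mu_{\mathbf c}(z_fh)$ for all $\mathbf c$ and $h$. If $f$ is a polynomial, we may choose $\partial_f$ so that $\partial_f(A)\subset J_A$.
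\end{lem}
\begin{proof}
By linearity we may assume that $f=(a\otimes b)(x_s\otimes1-1\otimes x_s)$, where $a,b$ are polynomials if $f$ is. Lift $a,b$ to $S$, or to $A$ in the polynomial case, and put $\partial_f(x_t)=a[x_s,x_t]b$ for all $t$. Modulo $J^2$, the Jacobi identity gives
$$\partial_f[x_t,x_{t'}]\equiv a\big([[x_s,x_t],x_{t'}]+[x_t,[x_s,x_{t'}]]\big)b=a\big[x_s,[x_t,x_{t'}]\big]b.$$
So differentiating $c_i$ multiplies $h$ by $f(p_{i-1},p_i)$. Differentiating a factor $f_i$ gives an element of $J^{r+1}$.
\end{proof}

\section{Localization of identities}\label{sec:loc}
In this section we study expressions that are linear in an additional free variable $y$. We set
$$M:=SyS,\qquad M^A:=AyA,\qquad M_c:=\sum_{r+r'=c}J^ryJ^{r'},\qquad M^A_c:=\sum_{r+r'=c}J_A^ryJ_A^{r'}.$$

\begin{defn}
The \emph{elementary operators} on $M$ are the substitutions $y\mapsto ay$ and $y\mapsto ya$ for $a\in S$, and the derivations $\partial:S\to J$, extended by $\partial y=0$. Such an operator is \emph{polynomial} if $a\in A$, respectively $\partial(A)\subset J_A$. A subspace $K\subset M$ is \emph{admissible} if it is stable under all elementary operators and contains some $M_c$.
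\end{defn}

Admissible subspaces are determined by their elements without inverses:

\begin{thm}\label{thm:loc}
Let $K,K'\subset M$ be admissible. If $K\cap M^A\subset K'$, then $K\subset K'$.
\end{thm}

For the proof, fix $c\geq1$ with $M_c\subset K\cap K'$. Let
$$Y:=\coprod_{r+r'<c}(\mathbb A^n)^{r+1}\times(\mathbb A^n)^{r'+1}$$
be the variety of pairs of paths $(p_0,\dots,p_r;q_0,\dots,q_{r'})$. Let $Y^\circ\subset Y$ be the open subset on which all vertices lie in $T$. Applying the maps of Section \ref{sec:paths} on both sides of $y$, we obtain maps
$$\mu_{\mathbf c,\mathbf c'}:\OO(T^{r+1}\times T^{r'+1})\to M_{r+r'}/M_{r+r'+1},$$
whose images span the graded pieces of $M$.

We say that an operator $\zeta$ preserving the filtration has \emph{symbol} $z\in\OO(Y^\circ)$ if $\zeta\mu_{\mathbf c,\mathbf c'}(h)=\mu_{\mathbf c,\mathbf c'}(zh)$ whenever $r+r'<c$. The two substitutions have symbols $a(p_r)$ and $a(q_0)$. The derivation $\partial_f$ has symbol $z_f$, where the sum now runs over the edges of both paths. Let $Z^\circ\subset\OO(Y^\circ)$ be the subalgebra generated by these functions, and let $Z\subset\OO(Y)$ be the subalgebra generated by those with $a$ and $f$ polynomial.

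Symbols are compatible with sums and products. Thus every element of $Z^\circ$ is the symbol of an operator preserving all admissible subspaces. For an element of $Z$, we may choose this operator to preserve $M^A$ as well.

\begin{lem}\label{lem:integral}
The algebra $\OO(Y)$ is integral over $Z$, and $\OO(Y^\circ)$ is integral over $Z^\circ$.
\end{lem}
\begin{proof}
It suffices to work on one component. Let $a$ be a polynomial, and let $f=a\otimes1-1\otimes a$. The power sums of the values of $f$ on the edges are the functions $z_{f^j}\in Z$. By Newton's identities, each of these values is integral over $Z$. The value of $a$ at any vertex differs from $a(p_r)$ or $a(q_0)$ by a signed sum of them, so it is integral too. This proves the first claim. For the second, take $a$ to be a Laurent polynomial.
\end{proof}

\begin{lem}\label{lem:unit}
The ideal $\mathfrak b\subset Z$ of functions vanishing on $B:=Y\setminus Y^\circ$ generates the unit ideal of $Z^\circ$.
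\end{lem}
\begin{proof}
Suppose that $\mathfrak b$ vanishes at $\xi\in Y(\C)$. The extension $Z/\mathfrak b\subset\OO(B)$ is integral, so there is a point $\xi'\in B(\C)$ at which every element of $Z$ has the same value as at $\xi$.

The points $\xi$ and $\xi'$ then have the same marked vertices $p_r$ and $q_0$. They also have the same nondegenerate edges. Indeed, given one such edge, there is a complex polynomial $f$ vanishing on the diagonal that equals $1$ on this edge and $0$ on all the other edges of $\xi$ and $\xi'$; then $z_f$ counts the occurrences of the edge. Every vertex is equal to a marked vertex or to an end of a nondegenerate edge. Hence $\xi$ and $\xi'$ have the same set of vertices, and $\xi\in B(\C)$.

By the Nullstellensatz, $\mathfrak b$ generates the unit ideal of $\OO(Y^\circ)$. By Lemma \ref{lem:integral} and lying over, it generates the unit ideal of $Z^\circ$.
\end{proof}

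\begin{proof}[Proof of Theorem \ref{thm:loc}]
Choose $b_1,\dots,b_t\in\mathfrak b$ generating the unit ideal of $Z^\circ$. Choose operators $\beta_i$ with symbols $b_i$ that preserve $M^A$, $K$ and $K'$.

Any function on $Y^\circ$ becomes a polynomial after multiplication by a power of $b_i$. So if $\phi\in M^A+M_r$ with $r<c$, then $\beta_i^N\phi\in M^A+M_{r+1}$ for large $N$. Iterating, we find that $\beta_i^N\phi\in M^A+M_c$ for any given $\phi\in M$ and all large $N$. If $\phi\in K$, it follows that
$$\beta_i^N\phi\in (K\cap M^A)+M_c\subset K'.$$

We now prove that $K\cap M_r\subset K'$ by descending induction on $r$, the case $r=c$ being given. Let $\phi\in K\cap M_r$ with $r<c$, and take $N$ as above for all $i$. Write $1=\sum a_ib_i^N$ with $a_i\in Z^\circ$, and choose operators $\alpha_i$ with symbols $a_i$ that preserve $K$ and $K'$. Then $\theta=\sum\alpha_i\beta_i^N$ has symbol $1$, and $\theta\phi\in K\cap K'$. Therefore $\phi-\theta\phi\in K\cap M_{r+1}\subset K'$, and $\phi\in K'$.
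\end{proof}

\begin{cor}\label{cor:formal}
Let $W\subset M^A$ be a graded subspace that is stable under the polynomial elementary operators and contains some $M^A_c$. Put $\widetilde W:=\{\phi\in M:\widehat\phi\in\overline W\}$. If $K$ is admissible and contains $W$, then $\widetilde W\subset K$. If moreover $K\cap M^A=W$, then $K=\widetilde W$.
\end{cor}
\begin{proof}
Expansion maps $J$ into $\overline{J_A}$. Hence $M_c\subset\widetilde W$, and on the completion every elementary operator is a limit of polynomial ones. So $\widetilde W$ is admissible. Since $W$ is graded, $\widetilde W\cap M^A=W$. Both claims now follow from Theorem \ref{thm:loc}.
\end{proof}

\begin{thm}\label{thm:transfer}
Let $w$ be an outer commutator word, and let $R$ be a $\Q$-algebra.
\begin{enumerate}[(1)]
\item If $R$ is unital and satisfies the Lie law $w$, then $R^\times$ satisfies the group law $w$.
\item If $R$ is radical, then it satisfies the Lie law $w$ if and only if $1+R$ satisfies the group law $w$. In particular, $\dl(1+R)=\dl_L(R)$.
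\end{enumerate}
\end{thm}
\begin{proof}
Let $w$ have $n$ letters, and put $g=w^\times(x_1,\dots,x_n)\in F_n$.

(1) Let $I\subset S$ and $I_A\subset A$ be the ideals generated by the values of $w$. It suffices to show that $g-1\in I$. By Corollary \ref{cor:nilp}, these ideals contain powers of $J$ and $J_A$. So Corollary \ref{cor:formal} applies to
$$K=IyS+SyI,\qquad W=I_AyA+AyI_A.$$
If $\mathfrak l,\mathfrak l'$ are closed Lie ideals consisting of power series without constant term, the Campbell--Hausdorff formula gives $(\exp\mathfrak l,\exp\mathfrak l')\subset\exp\overline{[\mathfrak l,\mathfrak l']}$. By induction on $w$, the series $\log\widehat g$ lies in the closed span of the values of $w$. Hence $\widehat g-1\in\overline{I_A}$, and $y(g-1)\in\widetilde W\subset K$. Setting $y=1$ gives $g-1\in I$.

(2) One implication is (1), applied to $R^1$. Conversely, suppose that $1+R$ satisfies $w^\times$. Then $R$ is Lie solvable by Theorem \ref{thm:known}(3). Each tuple $\mathbf r\in R^{\oplus n}$ defines a homomorphism $\pi_{\mathbf r}:S\to R^1$ with $x_s\mapsto1+r_s$. By Corollary \ref{cor:nilp}, one power $J^c$ is killed by every $\pi_{\mathbf r}$.

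Let $K\subset M$ consist of the expressions that vanish under all $\pi_{\mathbf r}$, for all values of $y$ in $R^1$. It contains $M_{2c}$, and it is stable under the two substitutions. Let $\phi\in K$, and let $\partial:S\to J$ be a derivation. Evaluate $\phi$ at the tuple $r_s+\epsilon\,\pi_{\mathbf r}(\partial x_s)$, with $\epsilon\in\Q$. Since $\pi_{\mathbf r}(J)$ is a nilpotent ideal of $\pi_{\mathbf r}(S)$, the inverses expand as finite geometric series, and the result is a polynomial in $\epsilon$. It vanishes for every $\epsilon$, and its linear coefficient is the value of $\partial\phi$. So $K$ is admissible.

Replacing $\mathbf r$ by its rational multiples shows that $W=K\cap M^A$ is graded. By Corollary \ref{cor:formal}, $y(g-1)\in K=\widetilde W$. The lowest term $y\,w(X_1,\dots,X_n)$ of its expansion therefore lies in $W$. Thus $w$ vanishes on $R$.
\end{proof}

\begin{rem}
The relation $g-1\in I$ involves finitely many denominators, so for a fixed $w$, part (1) holds in all but finitely many characteristics. For the center-by-metabelian law it fails in characteristic two \cite{Tas}. We recall \cite{RT} as asserting counterexamples to the transfer of that law in odd characteristics too. We have not been able to consult that paper; by the above, such examples can exist for only finitely many primes.
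\end{rem}

\section{Logarithms of group commutators}\label{sec:log}
The goal of this section is the following statement.

\begin{thm}\label{thm:log}
Let $R$ be a unital $\Q$-algebra whose commutator ideal is nilpotent, and let $G=R^\times$. Then $\log G^{(k)}\subset D_k$ for all $k\geq 2$.
\end{thm}

It suffices to prove that $\log F_n^{(k)}\subset D_k$ in the algebra $S/J^c$, for all $n$ and $c$. Theorem \ref{thm:loc} does not apply directly, because no free variable is present. We use it to show that the obstruction is killed by all derivations, and we then rule out such invariants.

\subsection{Commutators with a free variable}
For $u,v\in F_n$, let $\ell(u,v)\in S/J^c$ be the logarithm of $(u,v)$.

\begin{lem}\label{lem:ell}
In $S/J^c$ we have:
\begin{enumerate}[(1)]
\item Modulo $D_1$, the element $\ell(u,v)$ is a homomorphism in each of $u$ and $v$.
\item $\partial\ell(u,v)\in D_1$ for every derivation $\partial$ of $S$.
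\item $[\ell(u,v),D_1]\subset D_2$.
\end{enumerate}
\end{lem}
\begin{proof}
Conjugation by a unit is trivial modulo $D_1$, and $\log$ is a homomorphism on $1+J$ modulo $D_1$. So (1) follows from the identities $(uu',v)=u'^{-1}(u,v)u'\,(u',v)$ and $(v,u)=(u,v)\inv$.

For (2), note that $\partial(j^i)\equiv ij^{i-1}\partial j$ modulo $D_1$. Hence $\partial\log g\equiv g\inv\partial g$ for $g\in1+J$. Modulo $D_1$, the map $g\mapsto g\inv\partial g$ is a homomorphism from the whole unit group to an abelian group, so it kills $(u,v)$.

For (3), let $K$ be the sum of $M_c$ and the $y$-linear part of $D_2(S*\Q[y])$. Let $W$ be the sum of $M^A_c$ and the $y$-linear part of $D_2(A*\Q[y])$. These satisfy the hypotheses of Corollary \ref{cor:formal}. Lift $\ell(u,v)$ to an element $\ell\in S$ by truncating the logarithm. The Campbell--Hausdorff formula shows that $\widehat\ell\in\overline{D_1(A)+J_A^c}$. Hence $[\ell,[y,b]]\in\widetilde W\subset K$ for every $b\in S$. Now substitute an arbitrary element of $S$ for $y$.
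\end{proof}

\subsection{Invariants of derivations in rank three}
Throughout this subsection we take $n=3$. By a \emph{module} we mean a vector space equipped with operators $\partial_f$, for $f\in\Delta$, and $E_s^-,E_s^0,E_s^+$, for $s=1,2,3$. No relations are imposed. A \emph{trivial subquotient} is a pair of submodules $N'\subsetneq N$ such that all these operators map $N$ into $N'$. The class of modules without trivial subquotients is closed under submodules, quotients and extensions.

\begin{defn}
Write $x_{s,i}$ for the $s$-th coordinate of $p_i$. A \emph{standard module of length $r\geq 0$} is the space $\OO(T^{r+1})$, on which $\partial_f$ acts as multiplication by $z_f$, and
$$E_s^-=\sum_i\frac{\partial}{\partial x_{s,i}},\qquad
E_s^0=d_s+\sum_ix_{s,i}\frac{\partial}{\partial x_{s,i}},\qquad
E_s^+=\sum_i\Big(x_{s,i}^2\frac{\partial}{\partial x_{s,i}}+a_{s,i}x_{s,i}\Big).$$
Here $d_s$ and $a_{s,i}$ are nonnegative integers with $\sum_ia_{s,i}=2d_s$ and $d_1+d_2+d_3\geq4$.
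\end{defn}

\begin{lem}\label{lem:standard}
A standard module $V$ has no trivial subquotient.
\end{lem}
\begin{proof}
We use induction on the length $r$. If $r=0$, choose $s$ with $d_s\geq2$. The Casimir operator $(E_s^0)^2-E_s^0-E_s^+E_s^-$ equals the nonzero scalar $d_s(d_s-1)$. It would vanish on a trivial subquotient, so there is none.

Let $r\geq1$, and let $P_i\subset V$ be the ideal of the locus $p_{i-1}=p_i$. It is generated by the three differences $\epsilon_s=x_{s,i}-x_{s,i-1}$. The vector fields in $E_s^-,E_s^0,E_s^+$ send $\epsilon_s$ to $0$, $\epsilon_s$ and $(x_{s,i}+x_{s,i-1})\epsilon_s$, and they kill the other two differences. So each $P_i^j$ is a submodule, and $P_i^j/P_i^{j+1}$ is a direct sum of standard modules of length $r-1$. The summands are indexed by the monomials of degree $j$ in the $\epsilon_s$, and in each of them $d_s$ is increased by the exponent of $\epsilon_s$. By induction, $V/P_i^j$ has no trivial subquotient. Hence neither does $V/Q_j$, where
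$$Q_j:=P_1^j\cap\dots\cap P_r^j=(P_1\cdots P_r)^j.$$
The equality holds because the $P_i$ are generated by disjoint subsets of one linear coordinate system.

Suppose now that $N'\subsetneq N$ is a trivial subquotient of $V$. The algebra $\OO(T\times T)^{\otimes r}$ surjects onto $V$, with one tensor factor for each edge. So $V$ is a finite module over the Noetherian subalgebra $C$ of symmetric tensors. The symmetric tensors in $\Delta^{\otimes r}$ form an ideal $\mathfrak c\subset C$, spanned by the elements $f^{\otimes r}$ with $f\in\Delta$. By Newton's identities, $f^{\otimes r}$ acts as a polynomial without constant term in $z_f,z_{f^2},\dots,z_{f^r}$. Therefore $\mathfrak cN\subset N'$. The Artin--Rees lemma, applied to $CN\subset V$, gives an integer $t$ with
$$N\cap\mathfrak c^tV\subset\mathfrak c\,CN=\mathfrak cN\subset N'.$$

The zero locus of $\mathfrak c$ in $T^{r+1}$ consists of the paths with a degenerate edge. So $Q_j\subset\mathfrak c^tV$ for large $j$, and $N\cap Q_j\subset N'$. The images of $N'$ and $N$ then form a trivial subquotient of $V/Q_j$, which is a contradiction.
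\end{proof}

\begin{prop}\label{prop:invariant}
Let $n=3$, and let $N\subset S$ be a subspace that contains $J^c$ and is stable under all derivations. If $\kappa\in J^2$ satisfies $\partial\kappa\in N$ for every derivation $\partial$, then $\kappa\in N$.
\end{prop}
\begin{proof}
We make $S$ a module by means of Lemma \ref{lem:der}, letting $E_s^-,E_s^0,E_s^+$ be the derivations that send $x_s$ to $1,x_s,x_s^2$ and kill the other generators. For $t\neq s$, they send $b=[x_s,x_t]$ to $0$, $b$ and $x_sb+bx_s$.

It follows that, for $r\geq2$, each $\mu_{\mathbf c}$ is a homomorphism from a standard module to $J^r/J^{r+1}$. The integer $d_s$ is the number of $c_i$ that involve $x_s$, so that $d_1+d_2+d_3=2r\geq4$. By Lemma \ref{lem:standard}, the module $J^2/(N\cap J^2)$ has no trivial subquotient. The image of $\kappa$ in it is killed by every operator, so it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:log}]
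We work in $S/J^c$. First let $n=3$, and consider $\kappa=[\ell(x_1,x_2),\ell(x_1,x_3)]$, which lies in the image of $J^2$. By Lemma \ref{lem:ell}(2) and (3), every derivation sends $\kappa$ into $D_2$. So $\kappa\in D_2$, by Proposition \ref{prop:invariant}.

Now let $n$ be arbitrary. For $u_1,\dots,u_4\in F_n$, put
$$\sigma(u_1,u_2,u_3,u_4):=[\ell(u_1,u_2),\ell(u_3,u_4)]\mod D_2.$$
By Lemma \ref{lem:ell}(1) and (3), $\sigma$ is a homomorphism in each argument. It clearly vanishes when $u_1=u_2$ or $u_3=u_4$. By the previous paragraph and substitution, it also vanishes when $u_1=u_3$. Hence $\sigma$ changes sign under the transpositions $(12)$, $(34)$ and $(13)$, and so under every transposition. In particular it is invariant under $(13)(24)$. But that permutation reverses the outer bracket. Therefore $\sigma=0$.

Let $\h$ be the span of $D_1$ and all the $\ell(u,v)$. Together with Lemma \ref{lem:ell}(3), the vanishing of $\sigma$ gives $[\h,\h]=D_2$. So $\h$ is a Lie subalgebra of $J/J^c$, and $\exp\h$ is a group containing the image of $F_n'$. By Theorem \ref{thm:known}(5), for $k\geq2$ the image of $F_n^{(k)}$ lies in $\exp\h^{(k-1)}=\exp D_k$.
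\end{proof}

\begin{example}\label{ex:forms}
The theorem fails for $k=1$. Following \cite{FS}, let $R$ be the algebra of even differential forms on the torus with coordinates $u,v$, with the product $\alpha*\beta=\alpha\beta+\frac12d\alpha\wedge d\beta$. Its commutator ideal has square zero, and $D_1$ consists of exact forms. However,
$$\log(u,v)=\frac{du}{u}\wedge\frac{dv}{v}$$
is not exact, although its expansion at $u=v=1$ is. So the free variable in Corollary \ref{cor:formal} cannot be dropped.
\end{example}

\section{A uniform bound on denominators}\label{sec:uniform}
We can now prove the main result.

\begin{thm}\label{thm:main}
There is a positive integer $m$ such that, for every unital $\Z[1/m]$-algebra $R$ and every $k\geq 1$, we have $(R^\times)^{(k)}\subset 1+I_k$. In particular, $\dl(R^\times)\leq\dl_L(R)$.
\end{thm}

Let $e\geq 3$ be an integer that is at least the number $e(8)$ of Theorem \ref{thm:known}(1).

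\begin{lem}\label{lem:window}
In any $\Z[1/6]$-algebra we have $I_k^e\subset I_{k+3}$ for all $k\geq4$.
\end{lem}
\begin{proof}
We may assume that $I_{k+3}=0$. Let $B$ be the subalgebra spanned by $1$ and $I_{k-3}$. By Lemma \ref{lem:herstein} we have $[B,B]\subset D_{k-4}$, so $D_8(B)\subset D_{k+3}=0$. On the other hand $D_{k-3}\subset B$, so
$$D_k\subset D_3(B)\subset[D_2(B),B].$$
Theorem \ref{thm:known}(1) now gives $D_k^e=0$. Hence $I_k^e=RD_k^e=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $L(g):=\sum_{i=1}^{e-1}(-1)^{i-1}(g-1)^i/i$ be the truncated logarithm. We first choose $m$. Put $g_k=\delta_k^\times(x_1,\dots,x_{2^k})\in F_{16}$ for $1\leq k\leq4$. We claim that the following relations hold in $\Q[F_{16}]$:
\begin{equation}\label{eq:base}
g_k-1\in I_k\quad(1\leq k\leq4),\qquad L(g_4)\in D_4+I_6.
\end{equation}
The first four follow from Theorem \ref{thm:transfer}(1). For the last, pass to $\Q[F_{16}]/I_6$. Its commutator ideal is nilpotent by Corollary \ref{cor:nilp}, so $\log g_4\in D_4$ by Theorem \ref{thm:log}. Moreover $\log g_4=L(g_4)$ in this quotient, by Lemma \ref{lem:window}.

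Each relation in \eqref{eq:base} is witnessed by a finite sum. So there is a multiple $m$ of $e!$ such that all of them hold in $\Z[1/m][F_{16}]$. This is the integer of the theorem.

Let $R$ be a $\Z[1/m]$-algebra, and let $G=R^\times$. The values of $\delta_k^\times$ generate $G^{(k)}$, so \eqref{eq:base} proves the theorem for $k\leq4$. For $k\geq4$ we prove the stronger statement
\begin{equation}\label{eq:ind}
g-1\in I_k\quad\text{and}\quad L(g)\in D_k+I_{k+2},\qquad\text{for all }g\in G^{(k)}.
\end{equation}

For $k=4$, we work in $R/I_6$, where $I_4^e=0$. There $\exp D_4$ is a subgroup, by Theorem \ref{thm:known}(5). It contains all values of $\delta_4^\times$ on $G$ by \eqref{eq:base}, so it contains the image of $G^{(4)}$. This gives \eqref{eq:ind}.

Suppose that \eqref{eq:ind} holds for some $k\geq4$. We work in $R/I_{k+3}$, where $I_k^e=0$, so that $L=\log$ on $1+I_k$. Put $\mathfrak l=D_k+I_{k+2}\subset I_k$. By Lemma \ref{lem:herstein},
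$$[\mathfrak l,\mathfrak l]\subset[D_k,D_k]+[I_{k+2},R]\subset D_{k+1}.$$
In particular $\mathfrak l$ is a Lie subalgebra. By \eqref{eq:ind}, the image of $G^{(k)}$ lies in $\exp\mathfrak l$. By Theorem \ref{thm:known}(5), the image of $G^{(k+1)}$ then lies in $\exp D_{k+1}$. This is \eqref{eq:ind} for $k+1$.
\end{proof}

\begin{cor}\label{cor:nil}
If $R$ is a nil algebra over $\Z[1/m]$, then $\dl(1+R)=\dl_L(R)$.
\end{cor}
\begin{proof}
We may assume that $R\neq0$. Theorem \ref{thm:main}, applied to $R^1$, gives one inequality. For the other, suppose that $(1+R)^{(k)}=1$, and put $n=2^k$. By Theorem \ref{thm:known}(3) and (4), $R$ is locally nilpotent. So we may assume that $R^N=0$ for some $N>n$.

Apply Theorem \ref{thm:main} to $\Z[1/m]\langle X_1,\dots,X_n\rangle$ modulo the words of length $N$. The ideal $I_k$ of this algebra is multigraded, so
\begin{equation}\label{eq:higher}
\delta_k^\times(1+X_1,\dots,1+X_n)-1=\delta_k(X_1,\dots,X_n)+\sum\lambda\,\nu_0\,\delta_k(\nu_1,\dots,\nu_n).
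\end{equation}
In each summand $\lambda$ is a scalar and the $\nu_i$ are words, nonempty for $i\geq1$. Together these words involve every letter, and their total length exceeds $n$.

Let $H_d$ be the span of the elements $r_0\delta_k(r_1,\dots,r_n)$ in which $r_i$ is a product of $d_i$ elements of $R$, with $d_0\geq0$, $d_1,\dots,d_n\geq1$ and $\sum d_i\geq d$. Substituting $X_i=r_i$ makes the left side of \eqref{eq:higher} vanish, and shows that $H_d\subset H_{d+1}$. Hence $D_k\subset H_n\subset H_N=0$.
\end{proof}

\begin{cor}\label{cor:group}
Let $F$ be a field of characteristic $p\nmid m$, and let $P\neq 1$ be a finite $p$-group. Then $\dl((FP)^\times)=\dl_L(FP)$.
\end{cor}
\begin{proof}
The augmentation ideal $R$ is nonzero and nilpotent. We have $FP=F\oplus R$ and $(FP)^\times=F^\times\times(1+R)$, so Corollary \ref{cor:nil} applies.
\end{proof}

\begin{example}\label{ex:two}
The following standard example shows that $m$ must be even. In the algebra of $2\times2$ matrices over a commutative $\mathbb F_2$-algebra, $D_1$ consists of traceless matrices and $D_2$ of scalars, so $D_3=0$. Thus the nilpotent algebras
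$$R_N=\operatorname{Mat}_2\big(t\mathbb F_2[t]/(t^N)\big)$$
all have Lie derived length at most three. The inverse limit of the groups $1+R_N$ is Zariski dense in $GL_2$ over $\mathbb F_2((t))$, so it is not solvable. Hence $\dl(1+R_N)$ tends to infinity with $N$.
\end{example}

\end{document}
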